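# A short proof that non-compact Riemann surfaces are equilaterally triangulable

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bishop and Rempe proved that every non-compact Riemann surface can be glued from equilateral triangles, and hence carries a Belyi function. We give a short proof. Using Runge's theorem, we realise the surface as a branched cover of the plane, branched only over vertices of an equilateral triangulation of the plane, and we pull this triangulation back. The complex structure of the surface is never deformed. At most eight triangles meet at each vertex.

## 1. Introduction

Riemann surfaces are connected. Triangulations are locally finite, and two triangles meet in an edge, in a vertex, or not at all.

An oriented surface glued from unit equilateral triangles has a natural complex structure, which is the Euclidean one away from the vertices. A triangulation of a Riemann surface $X$ is *equilateral* if a conformal isomorphism carries it to the triangulation of such a glued surface. A *Belyi function* on $X$ is a holomorphic branched covering $X\to\hat{\mathbb C}$ branched only over $-1,1,\infty$. Here *branched covering* means that every point of the target has a disc neighbourhood such that, on each component of its preimage, the map is equivalent to $z\mapsto z^d$ on the unit disc for some finite $d\ge1$.

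**Theorem.** *Every non-compact Riemann surface $X$ has an equilateral triangulation in which every vertex has degree at most $8$. It also has a Belyi function all of whose local degrees are at most $8$.*

### Previous results

A compact surface is equilaterally triangulable if and only if it is defined over a number field, by Belyi [3] and Voevodskii and Shabat [11].

The Theorem, with an unspecified universal constant in place of $8$, is due to Bishop and Rempe [6]. Theirs is the only previous proof that I know. It cuts $X$ into finite pieces and builds an almost equilateral triangulation of each piece, with prescribed subdivisions of the boundary curves. Straightening a piece changes its complex structure, so the piece is re-embedded in $X$ using Teichmüller theory. The infinitely many successive corrections are controlled by area distortion estimates for quasiconformal maps.

For domains in the sphere, Bishop, Lazebnik and Urbański [5, Theorem B] obtained equilateral triangulations of bounded degree whose triangles shrink at any prescribed rate near the boundary.

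### What is new

Call a family of open discs in $\mathbb C$ *discrete* if each bounded set contains the centres of only finitely many of its members. We deduce the Theorem from two independent statements.

**Proposition A.** *Let $X$ be a non-compact Riemann surface. There are compact sets $K_1\subset K_2\subset\cdots$ whose interiors cover $X$, and a discrete family $\mathcal D$ of discs, with the following property. If a set $V\subset\mathbb C$ meets every disc of $\mathcal D$, then there is a holomorphic $f\colon X\to\mathbb C$ such that*

1. *$|f|>n-1$ on $\partial K_n$ for every $n$;*
2. *all critical points of $f$ are simple, and all critical values lie in $V$.*

**Proposition B.** *For every discrete family $\mathcal D$ of discs, there is an equilateral triangulation of $\mathbb C$ with all degrees at most $8$, and a set $V$ of pairwise non-adjacent vertices of degree $4$ that meets every disc of $\mathcal D$.*

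The new contributions are Proposition A, the resulting reduction of the Theorem to the plane, and the bound $8$. Proposition A uses only classical function theory. Proposition B straightens a single piecewise affine map of the plane, where there are no moduli to correct. Thus we need no Teichmüller theory, no area distortion, and no matching of triangulations along boundary curves.

Several ingredients have precedents.

- Pulling back a triangulation of the plane is used in [6, §2] for a few special surfaces.
- Apart from its explicit conditions on the vertices, Proposition B is the case of the plane in [5, Theorem B]. We prove it directly, with a quadtree mesh of the kind used in [4].
- Lemma 1 is Hilbert's lemniscate theorem [9] on a Riemann surface. We follow the classical proof, adding a correction of periods.
- Using high powers to make a function large on a sequence of curves is an old device; see for example [2].

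## 2. Classical tools

Let $X$ be a non-compact Riemann surface. Write $\mathcal O(X)$ for its space of holomorphic functions, with the topology of locally uniform convergence. A compact set $K\subset X$ is *Runge* if no component of $X\setminus K$ is relatively compact.

Besides basic potential theory (the Dirichlet problem, Green's function and the Riesz representation), we use the following textbook facts.

* **Exhaustion** [1, II.12]. $X$ is the union of Runge sets $K_1,K_2,\dots$, each the closure of a smoothly bounded domain, with $K_n\subset\operatorname{int}K_{n+1}$. One may take for $K_1$ any closed coordinate disc.
* **Runge's theorem** [8, §25], [7]. A function holomorphic near a Runge set $K$ is a uniform limit on $K$ of functions in $\mathcal O(X)$.
* **Weierstrass's theorem** [8, §26]. Any finite set, with any multiplicities, is exactly the zero set of some function in $\mathcal O(X)$. Taking linear combinations, one can prescribe values and first derivatives at finitely many points.
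* **Periods** [8, §28]. Every homomorphism $H_1(X,\mathbb Z)\to\mathbb C$ is given by integrating a holomorphic $1$-form.
* **Quasiconformal maps** [10, Chapters II and V]. A Riemann surface quasiconformally homeomorphic to $\mathbb C$ is conformally isomorphic to $\mathbb C$. For fixed $Q$, the $Q$-quasiconformal homeomorphisms of $\mathbb C$ fixing $0$ and $1$ are uniformly bounded and equicontinuous on each compact set.

## 3. The Theorem follows from Propositions A and B

Take $\mathcal D$ from Proposition A, then a triangulation $\mathcal T$ and a set $V$ from Proposition B, and finally $f$ from Proposition A.

Let $S$ be the open star of a vertex $w$ of $\mathcal T$. It is a bounded simply connected domain containing no other vertex. Let $U$ be a component of $f^{-1}(S)$. For large $n$, it meets $K_n$ and misses $\partial K_n$, so it is relatively compact. Hence $f\colon U\to S$ is proper, and it is unbranched over $S\setminus\{w\}$. It is therefore equivalent to $z\mapsto z^d$ on the unit disc. Here $d\le2$, and $d=1$ unless $w\in V$.

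The sets $U$ cover $X$. So the triangles of $\mathcal T$ lift to a locally finite decomposition of $X$ into triangles, each mapped homeomorphically by $f$. A non-critical vertex has the same degree as its image, and a critical vertex has degree $2\cdot4=8$.

This decomposition is a triangulation. Indeed, two lifted triangles sharing a non-critical vertex meet just as their images do. Two that share no such vertex meet in at most one vertex, since no two points of $V$ are adjacent.

Give each lifted triangle the equilateral structure of its image. Away from the vertices $f$ is locally conformal, so the glued complex structure agrees there with that of $X$. The vertices are removable singularities. Thus the triangulation is equilateral.

The passage to a Belyi function is standard [11]. Cut each equilateral triangle into six along its medians. Map each small triangle conformally onto the upper or lower half-plane, according to its orientation, sending the original vertex to $1$, the edge midpoint to $-1$ and the centre to $\infty$. Adjacent small triangles are mirror images, so by Schwarz reflection these maps form a Belyi function. Its local degree is $2$ at midpoints, $3$ at centres, the vertex degree at vertices, and $1$ elsewhere. ∎

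## 4. Proof of Proposition A

Choose a non-constant $f_1\in\mathcal O(X)$ and a closed coordinate disc $K_1$ on which $df_1\neq0$. Adding a constant, we may assume that $|f_1|>1$ on $K_1$. Extend $K_1$ to an exhaustion $(K_n)$ as in Section 2, and write $\|f\|_n=\max_{K_n}|f|$.

### 4.1. A lemniscate

**Lemma 1.** *Let $A\subset K_{n+1}\setminus K_n$ be compact and non-empty, and let $C\subset K_n$ be finite. There is $h\in\mathcal O(X)$ with $|h|<1$ on $K_n$, $|h|>1$ on $A$, and $h=0$ on $C$.*

*Proof.* Put $\Omega=\operatorname{int}K_{n+2}$. Let $\omega$ be the continuous function on $\overline\Omega$ that is $1$ on $K_n$, is $0$ on $\partial\Omega$, and is harmonic on $\Omega\setminus K_n$. Since $K_n$ is Runge, each component of $\Omega\setminus K_n$ has boundary points on $\partial\Omega$. Hence $\omega<1$ off $K_n$.

Fix $a$ with $\max_A\omega<a<1$, and let $\Gamma=\{\omega=a\}$. The function $v=-\omega$ satisfies

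$$\max_\Gamma v<\min_A v. \tag{1}$$

We perturb $v$ twice, keeping (1).

First, $\omega$ is superharmonic on $\Omega$ and vanishes on $\partial\Omega$. So $\omega=\int G(\cdot,y)\,d\mu(y)$, where $G$ is the Green function of $\Omega$, with singularity $-\log|z-y|$, and $\mu$ is a finite positive measure on $\partial K_n$. As $G$ is uniformly continuous on $(A\cup\Gamma)\times\partial K_n$, inequality (1) holds for some Riemann sum

$$v=-\sum_j r_j\,G(\cdot,y_j),\qquad y_j\in\partial K_n,\quad r_j\in\mathbb Q_{>0}.$$

The meromorphic form $\alpha=2\partial v$ has simple poles at the $y_j$, with residues $r_j$. Its periods are purely imaginary, because $\operatorname{Re}\alpha=dv$.

Second, choose cycles $\gamma_1,\dots,\gamma_b$ that avoid the $y_j$ and form a basis of $H_1(\Omega,\mathbb Z)$. Choose holomorphic forms $\theta_k$ on $\Omega$ with $\int_{\gamma_l}\theta_k=2\pi i\,\delta_{kl}$. Then $\operatorname{Re}\theta_k=dv_k$ for harmonic functions $v_k$ on $\Omega$. Replace $v$ by $v+\sum s_kv_k$ and $\alpha$ by $\alpha+\sum s_k\theta_k$. For suitable small real $s_k$, inequality (1) persists and each $\int_{\gamma_l}\alpha$ lies in $2\pi i\,\mathbb Q$.

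Now, for some integer $M\geq1$, all periods of $M\alpha$ on $\Omega\setminus\{y_j\}$ lie in $2\pi i\,\mathbb Z$. So $g=\exp\int M\alpha$ is single-valued, and $|g|$ is a constant multiple of $e^{Mv}$. In particular, $g$ extends holomorphically to $\Omega$. The maximum principle on $\{\omega>a\}$ and (1) give

$$\|g\|_n\le\max_\Gamma|g|<\min_A|g|.$$

After rescaling $g$ and applying Runge's theorem on $K_{n+1}$, we may assume that $g\in\mathcal O(X)$ and $\|g\|_n<1<\min_A|g|$. Take $h=qg^m$, where $q\in\mathcal O(X)$ vanishes exactly on $C$ and $m$ is large. ∎

### 4.2. Making the new critical values large

Let $C_n(f)$ be the set of critical points of $f$ in $K_n$. Let $\mathcal A_n$ be the set of $f\in\mathcal O(X)$ such that $|f|>n$ on $\partial K_n$ and all zeros of $df$ in $K_n$ are simple. Thus $f_1\in\mathcal A_1$.

Call $F\in\mathcal A_{n+1}$ a *successor* of $f\in\mathcal A_n$ if

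$$\|F-f\|_n<2^{-n},\qquad C_n(F)=C_n(f),\qquad F=f\ \text{ on } C_n(f).$$

The *new critical values* of $F$ are its values on $C_{n+1}(F)\setminus K_n$.

**Lemma 2.** *Every $f\in\mathcal A_n$ has a successor whose new critical values all have modulus greater than $n$.*

*Proof.* Put $C=C_n(f)$, $L=K_{n+1}\setminus\operatorname{int}K_n$ and

$$A=\partial K_{n+1}\cup\{z\in L:|f(z)|\le n\}.$$

The compact set $A$ misses $K_n$, because $|f|>n$ on $\partial K_n$. Take $h$ from Lemma 1. It has finitely many critical points in $L$. Multiplying it by a constant close to $1$, we may assume that none of them lies on $\{|h|=1\}$. Set

$$F_N=f+h^N .$$

Then $F_N=f$ on $C$. For large $N$ we also have $\|F_N-f\|_n<2^{-n}$, and $|F_N|>n+1$ on $\partial K_{n+1}$. Moreover

$$dF_N=\Big(1+Nh^{N-2}\,\frac{h\,dh}{df}\Big)\,df ,$$

and $h\,dh/df$ is holomorphic near $K_n$ because $h=0$ on $C$. The bracket tends to $1$ uniformly on $K_n$. So for large $N$ the zeros of $dF_N$ in $K_n$ are the points of $C$, and they are simple.

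*Claim: for large $N$, we have $|F_N|>n$ at every critical point of $F_N$ in $L$.*

Otherwise, along a subsequence, there are critical points $z_N\to z\in L$ with $|F_N(z_N)|\le n$. The numbers $h(z_N)^N=F_N(z_N)-f(z_N)$ are bounded, so $|h(z)|\le1$. Hence $z\notin A$, and so $|f(z)|>n$. Therefore

$$\liminf|h(z_N)|^N\ge|f(z)|-n>0 .$$

This forces $|h(z)|=1$, and thus $dh(z)\ne0$. In a coordinate near $z$ we get

$$0=F_N'(z_N)=f'(z_N)+N\,h(z_N)^N\,\frac{h'(z_N)}{h(z_N)}\longrightarrow\infty ,$$

a contradiction. This proves the claim.

Fix a large $N$. It remains to make the critical points simple. Let $Z$ be the finite set $C_{n+1}(F_N)\setminus K_n$. Choose $p\in\mathcal O(X)$ such that $p$ and $dp$ vanish on $C$, while $dp\neq0$ on $Z$. Put $F=F_N+tp$, with $t\ne0$ small.

Around the points of $Z$, fix disjoint closed coordinate discs that miss $K_n$. Take them so small that, on each of them, $|F_N|>n$, $dp\ne0$, and the non-constant function $\varphi=dF_N/dp$ has no critical point except possibly the centre.

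In these discs $dF=(\varphi+t)\,dp$. Since $\varphi$ vanishes at the centres, the zeros of $dF$ there are simple. On the rest of $K_{n+1}$ the function $dp/dF_N$ is holomorphic and bounded. So for small $t$, the form $dF=(1+t\,dp/dF_N)\,dF_N$ has there only the simple zeros at $C$. All the strict inequalities persist for small $t$, so $F$ is the required successor. ∎

### 4.3. Moving the new critical values into $V$

Finitely many critical values can be moved independently by small amounts. However, the discs of $\mathcal D$ must be chosen before $V$ is known. We therefore carry along a compact set of candidates at each stage.

A *block of level $n$* is a compact set $B\subset\mathcal A_n$ such that $C_n(f)$ is the same for all $f\in B$.

**Lemma 3.** *Let $B$ be a block of level $n$. There are finitely many blocks of level $n+1$, and finitely many discs with centres in $\{|w|>n\}$, with the following property. If $V$ meets each of these discs, then every $g\in B$ has a successor that lies in one of these blocks and has all its new critical values in $V$.*

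*Proof.* Fix $f\in B$. Let $F$ be the successor given by Lemma 2, and put $C'=C_{n+1}(F)$. For $c\in C'$, choose $u_c\in\mathcal O(X)$ with $u_c(c)=1$, with $u_c=0$ on $C'\setminus\{c\}$, and with $du_c=0$ on $C'$. For $t=(t_c)\in\mathbb C^{C'}$, put $F^t=F+\sum_c t_cu_c$. Then

$$F^t(c)=F(c)+t_c,\qquad dF^t=\Big(1+\sum_c t_c\frac{du_c}{dF}\Big)\,dF,$$

and each $du_c/dF$ is holomorphic near $K_{n+1}$. So for small $r=r_f>0$, the set

$$B_f=\{F^t:\ |t_c|\le r\text{ for all }c\}$$

is a block of level $n+1$ with critical set $C'$, and its members satisfy $\|F^t-f\|_n<2^{-n}-r$. Associate with $f$ this block and the discs $D(F(c),r)$ for $c\in C'\setminus K_n$. Their centres have modulus greater than $n$.

Suppose that each of these discs contains a point $w_c\in V$, and that $g\in B$ satisfies $\|g-f\|_n<r$. Set

$$t_c=\begin{cases}g(c)-f(c),& c\in C'\cap K_n,\\ w_c-F(c),& c\in C'\setminus K_n.\end{cases}$$

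Then $F^t\in B_f$ and $\|F^t-g\|_n<2^{-n}$. Also $C'\cap K_n=C_n(f)=C_n(g)$, and $F^t=g$ on this set. So $F^t$ is a successor of $g$, and its new critical values are the $w_c$.

Finitely many of the open sets $\{g:\|g-f\|_n<r_f\}$ cover $B$. Take the blocks and discs associated with these $f$. ∎

### 4.4. Conclusion

Start with the block $\{f_1\}$ of level $1$, and apply Lemma 3 repeatedly to every block obtained. Stage $n$ produces finitely many blocks of level $n+1$ and finitely many discs centred in $\{|w|>n\}$. So the family $\mathcal D$ of all these discs is discrete. Its construction does not involve $V$.

Now let $V$ meet every disc of $\mathcal D$. Lemma 3 gives a sequence $f_1,f_2,\dots$ in which each $f_{n+1}$ is a successor of $f_n$ with new critical values in $V$. Since $C_1(f_1)=\emptyset$, induction gives $f_n(C_n(f_n))\subset V$ for all $n$.

The sequence converges locally uniformly to some $f\in\mathcal O(X)$, and $\|f-f_n\|_n<2^{1-n}\le1$. Hence $|f|>n-1$ on $\partial K_n$. In particular, $f$ is not constant.

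All the $f_m$ with $m\ge n$ have the same critical points in $K_n$, all simple, and take the same values at them. By Hurwitz's theorem, the critical points of $f$ in $\operatorname{int}K_n$ are those of $f_n$, and they are simple. The values of $f$ at these points are those of $f_n$, so they lie in $V$. This proves Proposition A. ∎

## 5. Proof of Proposition B

Let $a_j$ be the centre of the disc $D_j\in\mathcal D$. Let $\Psi$ be the family of $\sqrt3$-quasiconformal homeomorphisms of $\mathbb C$ that fix $0$ and $1$.

**The mesh size.** Let $m\ge0$ be an integer. Since $\Psi$ is uniformly bounded on $\{|z|\le m\}$, only finitely many $j$ satisfy $a_j=\psi(z)$ for some $\psi\in\Psi$ and $|z|\le m$. By equicontinuity there is $\varepsilon_m\in(0,1]$ such that, in all these cases, $\psi(z')\in D_j$ whenever $|z'-z|\le\varepsilon_m$. Put

$$\delta(z)=\inf_{w\in\mathbb C}\Big(\varepsilon_{\lceil|w|\rceil}+\tfrac12|z-w|\Big).$$

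This function is $\frac12$-Lipschitz, and $0<\delta(z)\le\varepsilon_{\lceil|z|\rceil}\le 1$. Hence

$$\psi\in\Psi,\quad\psi(z)=a_j,\quad|z'-z|\le\delta(z)\quad\Longrightarrow\quad\psi(z')\in D_j. \tag{2}$$

**A Euclidean triangulation.** Call a closed dyadic square $S$ *small* if its side length satisfies $\ell(S)\le\min_S\delta$. Call the maximal small squares *tiles*. Since $\delta$ is at most $1$ and is bounded away from zero on bounded sets, the tiles form a locally finite tiling of $\mathbb C$.

The sides of touching tiles differ by a factor of at most $2$. Indeed, suppose that $S'$ touches $S$ and $\ell(S')\le\ell(S)/4$. The dyadic parent $P$ of $S'$ meets $S$ and has $\ell(P)\le\ell(S)/2$. So

$$\min_P\delta\ge\ell(S)-\tfrac{\sqrt2}2\,\ell(P)\ge\ell(P),$$

contradicting the maximality of $S'$.

Cut each tile into nine equal squares, called *cells*. Any cell corner lying on the boundary of a given cell is either one of its own corners or the midpoint of one of its sides. Join the centre of each cell to all cell corners on its boundary.

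This gives a triangulation $\mathcal T_0$ of $\mathbb C$ by right isosceles triangles. All angles are at least $45^\circ$, so all degrees are at most $8$. The centres of the tiles are pairwise non-adjacent vertices. They have degree $4$, since the middle cell of a tile touches only cells of its own size.

**Straightening.** Replace each triangle of $\mathcal T_0$ by a unit equilateral triangle, obtaining a glued Riemann surface $E$. The natural homeomorphism $\phi\colon\mathbb C\to E$ is affine on each triangle, with dilatation $\sqrt3$. Since edges and vertices are removable, $\phi$ is $\sqrt3$-quasiconformal.

Hence there is a conformal isomorphism $\chi\colon E\to\mathbb C$. We normalise it so that $\psi=\chi\circ\phi$ belongs to $\Psi$. Then $\psi(\mathcal T_0)$ is an equilateral triangulation of $\mathbb C$. Let $V$ be the image under $\psi$ of the set of tile centres.

Given $j$, let $S$ be a tile containing $z=\psi^{-1}(a_j)$, and let $z'$ be its centre. Then $|z'-z|\le\ell(S)\le\delta(z)$. By (2), $\psi(z')\in V\cap D_j$. This proves Proposition B, and with it the Theorem. ∎

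## 6. A complement

The construction also recovers the following further result of [6].

**Corollary.** *A non-compact Riemann surface $X$ has uncountably many Belyi functions, even up to precomposition with automorphisms.*

*Proof.* Let $\beta_1,\beta_2,\dots$ be Belyi functions on $X$. The group $\operatorname{Aut}(X)$ is an increasing union of compact sets $H_n$. This is explicit for $\mathbb C$ and $\mathbb C\setminus\{0\}$, and otherwise follows from the Arzelà–Ascoli theorem for hyperbolic isometries. Put

$$m_n=\max_{k\le n}\#\big(\beta_k^{-1}(1)\cap H_n(K_n)\big)<\infty .$$

For each $k$ and each $\sigma\in\operatorname{Aut}(X)$, the function $\beta_k\circ\sigma$ takes the value $1$ at no more than $m_n$ points of $K_n$, once $n$ is large.

For each $n\ge2$, enlarge $\mathcal D$ by $m_n+1$ disjoint discs in $\{n-2<|w|<n-1\}$. The family remains discrete. Carry out Section 3 with this family, obtaining $f$ and a Belyi function $\beta$.

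For large $n$, the function $f$ takes a value of modulus less than $n-1$ in $K_n$, while $|f|>n-1$ on $\partial K_n$. So $f(K_n)\supset\{|w|<n-1\}$. Thus $K_n$ contains more than $m_n$ vertices, and $\beta=1$ at each of them. Hence $\beta$ is not of the form $\beta_k\circ\sigma$. ∎
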